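\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\lr}[1]{\{\mkern-6mu\{#1\}\mkern-6mu\}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
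\newcommand{\bdel}{\boldsymbol{\partial}}

\begin{document}

\title[Double quasi-Poisson brackets on path algebras]{On the classification of double quasi-Poisson brackets on path algebras and their moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fairon and Fern\'andez found a quadratic double quasi-Poisson bracket on the double of the triangle, and showed that it has a multiplicative moment map in the corresponding Boalch algebra. We classify the double quasi-Poisson brackets of degree at most two on the path algebra of an arbitrary finite quiver. Up to affine changes of variables there are finitely many, and each of them counts polygons in a diagram of arcs on a surface. The same description holds in any degree for brackets with a log-canonical leading term. We also prove that every double quasi-Poisson bracket on a path algebra which is symplectic at the origin has an explicit rational moment map. For suitable planar diagrams these results give the Boalch algebras of all monochromatic quivers. Finally, we list all the solutions of the system that Fairon and Fern\'andez attached to the complete graph on $n$ vertices.
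\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A double bracket on an associative algebra equips all its representation spaces with a bivector field, as the Kontsevich--Rosenberg principle \cite{KR} requires. Van den Bergh \cite{VdB1,VdB2} used this idea to derive the Poisson geometry of multiplicative quiver varieties from a \emph{Hamiltonian double quasi-Poisson algebra}. Fairon and Fern\'andez \cite{FF} did the same for the wild character varieties attached to a triangle. In both cases the bracket is a polynomial of degree two in the arrows of a quiver, while the moment map is a rational expression.

In this article we find all the double quasi-Poisson brackets of degree at most two, for all quivers, and we show how a bracket determines its moment map.

\subsection{Previous results}

\subsubsection{Boalch algebras and the triangle}
Boalch \cite{Bo14,B15} attached quasi-Hamiltonian spaces to colored quivers $\Upsilon$. They are the representation spaces of a localization $\Bc(\Upsilon)$ of $\kk\overline\Upsilon$, called the Boalch algebra in \cite{FF}. Conjecture 3.10 of \cite{FF} predicts a Hamiltonian double quasi-Poisson structure on $\Bc(\Upsilon)$, and the main result of that paper, Theorem 4.5, establishes it for the monochromatic triangle. Related structures on quivers with two vertices are constructed in \cite{FF2}.

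The proof in \cite{FF} starts from a bracket with undetermined coefficients on the double of the complete graph $K_n$. The quasi-Poisson property becomes a large system of equations, of which one solution is checked for $n=3$. Finding all the solutions is posed as a problem in \cite[\S5.6]{FF}, with a view to treating $K_n$.

\subsubsection{Classification results}
Fairon \cite{F19} classified double quasi-Poisson brackets on $\kk[t]$ and, under restrictions, on path algebras with two arrows. Quadratic double Poisson brackets were related to the associative Yang--Baxter equation in \cite{ORS}. Trigonometric solutions of that equation were classified by Schedler and Polishchuk \cite{Sch,Po}, building on Belavin and Drinfeld \cite{BD}. Lekili and Polishchuk \cite{LP} realized them by counting rectangles on surfaces. In the commutative setting, Lu and Matviichuk \cite{LM} classified symmetric Poisson CGL extensions, such as the Bott--Samelson brackets of \cite{EL}, by deforming their log-canonical terms. We borrow this point of view in \S\ref{ss:filtered}.

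\subsubsection{Counting polygons}
For a Legendrian link in $\mathbb R^3$, Ng \cite{Ng1,Ng2} proved that the count of immersed polygons in its planar diagram satisfies a master equation with a string topology term. He deduced a Poisson bracket on commutative Legendrian contact homology, given by polygons with two positive corners and a log-canonical correction. See \cite{Du} for a noncommutative operation of this kind for knots. Our formula \eqref{eq:bracket} is a double bracket version of Ng's, for arcs on any surface. Its log-canonical part is of the type studied by Massuyeau and Turaev \cite{MT14}.

\subsection{Main results}
Let $Q$ be a finite quiver. Loops and multiple arrows are allowed, so free algebras are included.

\subsubsection{Moment maps}
To any double quasi-Poisson bracket $P$ on $\kk Q$ we attach two matrices $G_j^\pm$ at each vertex $j$, and we let $\Bc(P)$ be the algebra obtained by inverting them. Theorem \ref{thm:moment} states that $\Bc(P)$ is always Hamiltonian, with
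\[
\Phi_j=e_j-\bb\,(G_j^+)^{-1}\ba ,
\]
where $\bb$ and $\ba$ list the arrows entering and leaving $j$. If the constant term of $P$ is nondegenerate, then $\Bc(P)$ contains $\kk Q$, and its representation spaces are nonempty and nondegenerate.

\subsubsection{The classification}
Order the half-edges at each vertex of $Q$. This defines a diagram on an oriented surface, with an arc for each vertex and a crossing for each arrow. A weighted count of the polygons in this diagram, whenever it is finite, is a double quasi-Poisson bracket (Theorem \ref{thm:exist}). We call it a \emph{polygon bracket}. Our main result, Theorem \ref{thm:class}, is a converse:
\begin{quote}
\emph{Every double quasi-Poisson bracket of degree at most two on $\kk Q$ becomes a polygon bracket after an affine change of variables.}
\end{quote}
Corollary \ref{cor:finite} gives a complete combinatorial invariant for these brackets. The theorem also covers two classes of brackets of arbitrary degree. It does not cover all polynomial brackets, and Remark \ref{rem:sharp} shows that some hypothesis is necessary.

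\subsubsection{Back to colored quivers}
The bracket of \cite[Theorem 4.5]{FF} is the polygon bracket of the full twist on three strands, and its linear terms count four triangles. For every pure positive braid we identify $\Bc(P)$ and $\Phi$ by means of a Gauss decomposition (Proposition \ref{prop:wiring}). Conjecture 3.10 of \cite{FF} follows as a by-product.

We then solve the system of \cite[\S5]{FF} for all $n$ (Theorem \ref{thm:ansatz}). Its solutions correspond to decompositions of $K_n$ into two kinds of blocks. For $n\geq4$, none of them admits Boalch's moment map.

\medskip
\noindent\textbf{Layout of the article.} Section \ref{sec:nc} fixes the formalism, and Section \ref{sec:moment} constructs moment maps. In Section \ref{sec:polygon} we define polygon brackets and state the classification. Section \ref{sec:boalch} contains the applications to colored quivers. The two theorems of Section \ref{sec:polygon} are proved in Sections \ref{sec:proof-qP} and \ref{sec:proof-class}.

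\medskip
\noindent\textbf{Comment on the field.} The field $\kk$ has characteristic zero. It need not be algebraically closed.

\section{Noncommutative quasi-Poisson geometry of path algebras}\label{sec:nc}

\subsection{Double brackets and moment maps}
Let $Q$ have vertex set $I$. Put $A=\kk Q$ and $B=\bigoplus_{j\in I}\kk e_j$. As in \cite{FF}, an arrow satisfies $a=e_{h(a)}ae_{t(a)}$. The length of a path $U$ is $\ell(U)$.

A \emph{double bracket} is a bilinear map $\lr{-,-}\colon A\times A\to A\otimes A$ which vanishes on $B$ and satisfies, in Sweedler's notation,
\[
\lr{f,g}=-\lr{g,f}''\otimes\lr{g,f}',\qquad \lr{f,gh}=\lr{f,g}h+g\lr{f,h}.
\]
It is \emph{quadratic} if, for all arrows $a,b$, the element $\lr{a,b}$ is a combination of tensors $V\otimes U$ with $\ell(U)+\ell(V)\leq2$. It is \emph{quasi-Poisson} if its Jacobiator $\lr{-,-,-}$ equals the triple bracket prescribed in \cite[Definition 5.1.1]{VdB1} and \cite[\S2.1]{FF}. We use this condition in the equivalent forms \eqref{eq:master} below.

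A \emph{multiplicative moment map} is an invertible element $\Phi=\sum_j\Phi_j$, with $\Phi_j=e_j\Phi_je_j$, such that
\begin{equation}\label{eq:mm}
\lr{\Phi_j,f}=\tfrac12\big(fe_j\otimes\Phi_j-e_j\otimes\Phi_jf+f\Phi_j\otimes e_j-\Phi_j\otimes e_jf\big)
\end{equation}
for all $f$. A double quasi-Poisson algebra with such an element is \emph{Hamiltonian}. Derivations extend uniquely to universal localizations, and hence so do double quasi-Poisson brackets.

\subsection{Bivectors}
A \emph{letter} is either an arrow $a$, of degree $0$, or a symbol $\partial_a=e_{t(a)}\partial_ae_{h(a)}$, of degree $1$. We write $\bar a=\partial_a$ and $\overline{\partial_a}=a$. Let $D$ be the graded path algebra on the letters, and let $X_j$ be the set of letters in $e_jD$. Set
\[
E_x=(-1)^{|x|}x\bar x,\qquad E=\sum_xE_x=\sum_a(a\partial_a-\partial_aa).
\]
Commutators are graded, and $D_\natural=D/[D,D]$.

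A \emph{word} is a closed path $w=x_1\cdots x_m$ in the letters, up to rotation. It defines an element of $D_\natural$ up to sign, and the nonzero elements so obtained form a basis. The \emph{sides} of $w$ are the pairs $(\bar x_i,x_{i+1})$, $i\in\Z/m$. Both entries of a side lie in the same set $X_j$. A side is \emph{degenerate} if its entries are equal, and $w$ is \emph{reduced} if it has no degenerate side. The \emph{class} $[w]\in\Z^Q$ is the sum of the letters of $w$, with $\partial_a$ counted as $-a$.

For $Y\in D_\natural$, the cyclic derivative $Y_x\in D$ is obtained by rotating each occurrence of $x$ to the front, with the Koszul sign, and deleting it. A \emph{bivector} is an element $P\in D_\natural$ of degree two. It defines an odd derivation $d_P$ of $D$ by $d_Px=P_{\bar x}$, and $d_PE=\sum_x[x,P_x]=0$. The Schouten bracket on $D_\natural$ satisfies $\{P,Y\}=d_PY$ and adds classes.

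We recall the following dictionary from \cite[\S\S4.1, 4.2, 5.1]{VdB1}; see also \cite[\S2.1]{F19}. Bivectors correspond bijectively to double brackets through
\[
d_Pf=\sum_a\lr{a,f}'\,\partial_a\,\lr{a,f}''\qquad(f\in A),
\]
and we identify the two. The bracket is quasi-Poisson if and only if
\begin{equation}\label{eq:master}
\{P,P\}=\tfrac16E^3\ \text{ in }D_\natural,\qquad\text{or equivalently}\qquad d_P^2=-\tfrac14[E^2,-]\ \text{ on }D.
\end{equation}
To check the normalization, note that $d_P^2c=\sum_{a,b}\lr{a,b,c}'\partial_a\lr{a,b,c}''\partial_b\lr{a,b,c}'''$ for an arrow $c$, and that the same sum for the prescribed triple bracket is $\frac14(cE^2-E^2c)$. Finally, \eqref{eq:mm} reads
\begin{equation}\label{eq:mm2}
d_P\Phi_j=\tfrac12(E\Phi_j+\Phi_jE).
\end{equation}

\section{The moment map of a double quasi-Poisson bracket}\label{sec:moment}

Let $P$ be any double quasi-Poisson bracket on $A$, and fix $j\in I$. Let $\ba$ be the column of arrows $a$ with $t(a)=j$, let $\bdel$ be the row of the corresponding letters $\partial_a$, and let $\bb$ be the row of arrows $b$ with $h(b)=j$. Define a matrix $G_j$, with entries in $e_{h(a)}Ae_{t(b)}$, by
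\[
\lr{a,b}=e_j\otimes(G_j)_{ab}+(\text{terms whose first factor has positive length}),
\]
and put $G_j^\pm=G_j\pm\frac12\ba\bb$.

\begin{defn}
The algebra $\Bc(P)$ is the universal localization of $A$ at the matrices $G_j^\pm$, $j\in I$, viewed as maps between projective modules. We say that $P$ is \emph{symplectic at the origin} if the constant terms of the brackets $\lr{a,b}$ define a nondegenerate form on $\kk^Q$.
\end{defn}

If $P$ is symplectic at the origin, the $G_j^\pm$ are invertible over the completed path algebra $\widehat A$. Then $A\to\widehat A$ factors through $\Bc(P)$, and for each dimension vector $\mathbf d$ the space $\Rep(\Bc(P),\mathbf d)$ is an open neighborhood of $0$ in $\Rep(A,\mathbf d)$. Without this assumption, $\Bc(P)$ may be zero.

\begin{thm}\label{thm:moment}
Let $P$ be a double quasi-Poisson bracket on $\kk Q$.
\begin{enumerate}
\item[(i)] The algebra $\Bc(P)$ is Hamiltonian, with multiplicative moment map
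\begin{equation}\label{eq:Phi}
\Phi_j=e_j-\bb\,(G_j^+)^{-1}\ba,\qquad \Phi_j^{-1}=e_j+\bb\,(G_j^-)^{-1}\ba .
\end{equation}
\item[(ii)] If $P$ is symplectic at the origin, every solution of \eqref{eq:mm2} in $e_j\widehat Ae_j$ is a scalar multiple of $\Phi_j$.
\item[(iii)] In that case each $\Rep(\Bc(P),\mathbf d)$ is nondegenerate in the sense of \cite{AKSM}: its tangent spaces are spanned by Hamiltonian vector fields and by the infinitesimal action.
\end{enumerate}
\end{thm}

Formula \eqref{eq:Phi} is similar to the way Massuyeau and Turaev \cite{MT13} describe a nondegenerate Fox pairing by a single element.

\begin{proof}
(i) The two expressions in \eqref{eq:Phi} are inverse to each other because $G_j^+-G_j^-=\ba\bb$. Put
\[
\nabla=d_P+\tfrac12[E,-],\qquad \Dc u=\nabla u-Eu .
\]
By \eqref{eq:master} we have $\nabla^2=0$. Since $\nabla E=E^2$, also $\Dc^2=0$. Moreover $\Dc(uv)=(\Dc u)v+(-1)^{|u|}u\nabla v$, and \eqref{eq:mm2} says that $\Dc\Phi_j=0$.

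The right ideal $N=\bigoplus_{x\in X_j}xD$ is stable under $\Dc$ and contains the cocycle $\Dc e_j=-e_jE$. Let $\widetilde D$ be the localization of $D$ at the matrices defining $\Bc(P)$. Then $\Dc$ and $\nabla$ make $N\otimes_D\widetilde D$ into a complex, and the multiplication map to $e_j\widetilde D$ commutes with $\Dc$.

Every element of this complex is uniquely of the form $\bb\otimes\by+\bdel\otimes\mathbf z$. Call $\mathbf z$ its $\bdel$-component. The $\bdel$-component of $\Dc e_j\otimes1$ is $\ba$. Since $\Dc b=d_Pb-\frac12Eb-\frac12bE$, the $\bdel$-component of $\Dc(\bb\otimes\by)$ is $G_j^+\by$, whatever the degree of $\by$. Therefore the cocycle
\[
\Dc e_j\otimes1-\Dc\big(\bb\otimes(G_j^+)^{-1}\ba\big)
\]
has the form $\bb\otimes\by$. Applying $\Dc$ gives $G_j^+\by=0$, so the cocycle vanishes. Its image in $e_j\widetilde D$ is $\Dc\Phi_j$.

(ii) Subtract a multiple of $\Phi_j$ to remove the constant term. The result has the form $\bb\by$ and is killed by $\Dc$. Collecting the paths that begin with a letter $\partial_a$ gives $G_j^+\by=0$, so $\by=0$.

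(iii) Let $L$ be the $\Bc(P)$-subbimodule of the completion of $D$ generated by $E$ and the $d_Pa$. The map $f\mapsto[f,-]$ is a derivation from $\Bc(P)$ to $\operatorname{Hom}_\kk(L,L/[A,L])$ which vanishes on $A$. Hence $[\Bc(P),L]=[A,L]$. By \eqref{eq:mm2},
\[
E=\Phi^{-1}d_P\Phi-\tfrac12[\Phi^{-1}E,\Phi],
\]
and $\Phi^{-1}d_P\Phi$ is a finite sum of terms $u(d_Pa)v$. It follows that
\[
E=\sum_ag_a\,d_Pa+\sum_a[a,l_a],\qquad g_a\in e_{t(a)}\widehat Ae_{h(a)},\quad l_a\in e_{t(a)}Le_{h(a)} .
\]
Modulo commutators, $\sum_ag_ad_Pa=0$. Since $P$ is symplectic at the origin, the terms of lowest length force all the $g_a$ to vanish. Thus $\sum_a[a,m_a]=0$, where $m_a=\partial_a-l_a$.

Suppose that some $m_a$ is nonzero. Among the paths of a given length occurring in the $m_a$, choose one with the most arrows before its letter of degree one. Its product with $a$ on the left cannot cancel in $\sum_a[a,m_a]$. This contradiction shows that $\partial_a=l_a\in L$.

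On $\Rep(\Bc(P),\mathbf d)$, the matrix entries of $\partial_a$ are the coordinate vector fields. Those of $l_a$ are combinations, with regular coefficients, of Hamiltonian vector fields and of generators of the action. The two have the same Taylor series at $0$, so they agree.
\end{proof}

By \cite[Proposition 5.1.5]{VdB1}, the quotients $\Bc(P)/(\Phi-q)$, $q\in B^\times$, therefore carry $H_0$-Poisson structures in the sense of \cite{CB}.

\section{Polygon brackets and the classification}\label{sec:polygon}

\subsection{The diagram of an ordered quiver}
An \emph{ordering} of $Q$ is a total order on each set $X_j$. Given an ordering, take for each $j$ an oriented arc $C_j$, and mark the elements of $X_j$ in its interior in increasing order. For each arrow $a$, identify the point $a\in C_{h(a)}$ with the point $\partial_a\in C_{t(a)}$. We obtain a graph $\Gamma$ with one four-valent vertex, or \emph{crossing}, for each arrow. Thicken $\Gamma$ to an oriented surface in which the arcs cross transversally, so that the directions at the points $a$ and $\partial_a$ form a positive basis.

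A reduced word describes a closed path in $\Gamma$. A side $(p,q)$ runs along an arc from $p$ to $q$, and each letter is a turn at a crossing. The side is \emph{ascending} if $p<q$ and \emph{descending} if $p>q$. The marked points strictly between $p$ and $q$, where the path goes straight on, are its \emph{stubs}. An arrow is a left turn exactly when its two adjacent sides have the same direction. A letter $\partial_a$ is a left turn exactly when they have opposite directions.

A reduced word is \emph{convex} if all its turns are left turns. Its degree is then even. A convex word of degree two has no rotational symmetry, and can be written uniquely as
\[
w=\partial_aU\partial_bV ,
\]
where $U,V$ are paths in $Q$, the sides from $\partial_a$ to $\partial_b$ are ascending, and the others are descending. We say that $w$ goes \emph{from $a$ to $b$}, and we put
\[
\ang w=-(-1)^{\ell(V)}\partial_aU\partial_bV\in D_\natural .
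\]

A \emph{face} is a convex word of degree two without stubs. It runs once around a boundary circle of the thickened graph. Fill all these circles with discs, also called faces, and let $\Sigma$ be the resulting surface.

Each component of $\Sigma$ has nonempty boundary, because the circles passing by the ends of the arcs are not filled. So $H_2(\Sigma)=0$ and $H_1(\Sigma)$ is free. Contracting the arcs identifies $H_1(\Gamma)$ with the direct summand $H_1(Q)$ of $\Z^Q$. Consequently, \emph{the classes of the faces are part of a basis of $\Z^Q$}. We fix a linear form $\area\colon\Z^Q\to\Z$ which is $1$ on every face.

\begin{defn}
A \emph{polygon} $\Pi$ is a closed disc with a cell decomposition and an orientation preserving immersion into $\Sigma$ such that each $2$-cell maps onto a face, and such that one or two quadrants are covered at each boundary vertex. Polygons are taken up to isomorphism. A boundary vertex with one quadrant is a \emph{corner}.
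\end{defn}

The boundary of $\Pi$ is a convex word $w(\Pi)$, which has degree two by Lemma \ref{lem:chord} below. Its class is the sum of the classes of the faces of $\Pi$. Hence $w(\Pi)$ determines how often each face occurs in $\Pi$, and each word bounds finitely many polygons.

\subsection{The brackets}
Let $\epsilon$ be a skewsymmetric $\kk$-valued function on pairs of letters, which vanishes unless both lie in the same $X_j$. We call
\[
P_0=\tfrac14\sum_{x,y}\epsilon(x,y)E_xE_y
\]
a \emph{log-canonical} bivector. An ordering defines one by $\epsilon(x,y)=1$ for $x<y$.

\begin{defn}
Fix an ordering, and give each face $f$ a weight $\theta_f\in\kk$. Let $\theta(\Pi)$ be the product of the weights of the $2$-cells of $\Pi$. Assume that $\theta(\Pi)\ne0$ for only finitely many polygons. The \emph{polygon bracket} attached to these data is
\[
P_\theta=P_0+\sum_\Pi\theta(\Pi)\ang{w(\Pi)}.
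\]
\end{defn}

Explicitly, writing $U,V$ for the two paths in $w(\Pi)$,
\begin{equation}\label{eq:bracket}
\begin{aligned}
\lr{a,b}={}&\tfrac12\epsilon(b,a)\,a\otimes b+\tfrac12\epsilon(\partial_b,\partial_a)\,b\otimes a\\
&-\tfrac12\epsilon(b,\partial_a)\,e_{t(a)}\otimes ab-\tfrac12\epsilon(\partial_b,a)\,ba\otimes e_{h(a)}\\
&+\sum_{\Pi\colon a\to b}(-1)^{\ell(V)}\theta(\Pi)\,V\otimes U-\sum_{\Pi\colon b\to a}(-1)^{\ell(V)}\theta(\Pi)\,U\otimes V .
\end{aligned}
\end{equation}
Polygons with the same boundary have the same weight, so their contributions never cancel. The bracket determines the ordering and the weights.

\begin{thm}\label{thm:exist}
Every polygon bracket is a double quasi-Poisson bracket on $\kk Q$.
\end{thm}

\begin{exmp}
Let $Q$ be the double of the triangle, with arrows $v_{ij}\colon j\to i$. Order the crossings along the arcs as $v_{21},v_{31},v_{32},v_{23},v_{13},v_{12}$.
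\begin{center}
\begin{tikzpicture}[xscale=1.5,yscale=0.9,font=\small]
\draw[->,rounded corners=5pt] (0,0) node[left]{$C_1$}--(0.5,0)--(2.5,2)--(4.5,2)--(6.5,0)--(7,0);
\draw[->,rounded corners=5pt] (0,1) node[left]{$C_2$}--(0.5,1)--(1.5,0)--(2.5,0)--(3.5,1)--(4.5,0)--(5.5,0)--(6.5,1)--(7,1);
\draw[->,rounded corners=5pt] (0,2) node[left]{$C_3$}--(1.5,2)--(3.5,0)--(5.5,2)--(7,2);
\node at (1,0){$v_{21}$}; \node at (2,2){$v_{31}$}; \node at (3,0){$v_{32}$};
\node at (4,0){$v_{23}$}; \node at (5,2){$v_{13}$}; \node at (6,0){$v_{12}$};
\end{tikzpicture}
\end{center}
There are three bigons, four triangles and one quadrilateral. With all weights equal to $1$, formula \eqref{eq:bracket} is the bracket of \cite[Theorem 4.5]{FF}. For instance, the triangle from $v_{21}$ to $v_{32}$ contributes $-v_{31}\otimes e_2$ to $\lr{v_{21},v_{32}}$, and the quadrilateral contributes $e_1\otimes v_{32}v_{23}$ to $\lr{v_{31},v_{13}}$.
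\end{exmp}

\subsection{The classification}
A bracket is \emph{reduced} if it is the sum of a log-canonical bivector and a combination of reduced words. This holds, for example, if the terms of $\lr{a,b}$ other than the first four in \eqref{eq:bracket} involve neither $a$ nor $b$.

A \emph{positive grading} is a linear form $\lambda\colon\Z^Q\to\Z$ which is positive on the arrows. We evaluate it on words through their classes. Automorphisms of $A$ are assumed to fix $B$. An automorphism is \emph{affine} if it sends each arrow to a combination of arrows and idempotents.

\begin{thm}\label{thm:class}
Let $Q$ be a finite quiver, and let $P$ be a double quasi-Poisson bracket on $\kk Q$.
\begin{enumerate}
\item[(i)] If $P$ is reduced, then $P$ is a polygon bracket.
\item[(ii)] Suppose that $P$ is the sum of a log-canonical bivector and of words on which a positive grading $\lambda$ is negative. Then an automorphism of the form $a\mapsto a+(\text{paths with smaller }\lambda)$ takes $P$ to a polygon bracket.
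\item[(iii)] If $P$ is quadratic, then an affine automorphism takes $P$ to a polygon bracket. If moreover $Q$ has no loops and no parallel arrows, then $P$ itself is a polygon bracket.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:finite}
Consider the pairs formed by an ordering of $Q$ and a set of faces, such that every polygon made of these faces has at most four corners. Up to permutations of parallel arrows, these pairs are in bijection with the quadratic double quasi-Poisson brackets on $\kk Q$ up to affine automorphisms. In particular, the latter form finitely many classes.
\end{cor}

\begin{rem}\label{rem:sharp}
Part (iii) fails in degree four. Take two arrows $a\colon1\to2$ and $b\colon2\to1$. Replacing $b$ by $b(e_2+(\frac12-\mu)ab)^{-1}$ in Van den Bergh's bracket gives the double quasi-Poisson bracket with $\lr{a,a}=\lr{b,b}=0$ and
\[
\lr{a,b}=e_1\otimes e_2+\mu(ba\otimes e_2+e_1\otimes ab)+(\mu^2-\tfrac14)\,ba\otimes ab ;
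\]
compare \cite[\S4.2]{F19}. The automorphisms of this path algebra are rescalings, and its polygon brackets are quadratic. So for $\mu^2\neq\frac14$ this bracket is not isomorphic to a polygon bracket.
\end{rem}

\section{Boalch algebras and the complete graph}\label{sec:boalch}

\subsection{Wiring diagrams}
A \emph{wiring diagram} consists of the graphs $C_1,\dots,C_n$ of $n$ functions on an interval, oriented from left to right, with transversal double points at distinct times. We assume that the graphs appear in the same vertical order at both ends, and we number them from bottom to top. Such a diagram encodes a pure positive braid.

Each crossing is an arrow, whose head is the strand going down and whose tail is the strand going up. This defines an ordered quiver whose faces are the bounded regions. The boundary of a polygon consists of two monotone paths, so its winding numbers are at most one. Thus the polygons are the embedded regions bounded by convex words, with $U$ read along the lower boundary and $V$ along the upper one.

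Let $P$ be the polygon bracket with all weights equal to $1$. Let $a_1,\dots,a_m$ be the crossings from left to right, and put
\[
M=(1+a_1)(1+a_2)\cdots(1+a_m).
\]
We view $M$ as the matrix $(e_iMe_l)$. A \emph{Gauss decomposition} is a factorization $M=w_+\gamma w_-$, with $w_+$ upper unitriangular, $w_-$ lower unitriangular, and $\gamma=\sum_j\gamma_j$ diagonal and invertible. It exists over an $A$-algebra if and only if all the submatrices $M_{>j}=(e_iMe_l)_{i,l>j}$ are invertible, and it is then unique. Note that $M$ itself is invertible over $A$.

\begin{prop}\label{prop:wiring}
The algebra $\Bc(P)$ is the universal $A$-algebra over which $M$ has a Gauss decomposition, and $\Phi=\gamma$.
\end{prop}

\begin{proof}
Fix $j$. Let $a,b$ range over the crossings with $t(a)=j=h(b)$, and write $a<b$ if $a$ is to the left of $b$. By \eqref{eq:bracket},
\[
(G_j^+)_{ab}=ab+\sum U\quad\text{if }a<b,\qquad (G_j^+)_{ab}=-\sum(-1)^{\ell(V)}V\quad\text{if }b<a .
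\]
The first sum is over the polygons from $a$ to $b$ whose upper boundary lies on $C_j$. The second is over the polygons from $b$ to $a$ whose lower boundary lies on $C_j$.

Consider the following linear system for elements $\xi_0,\dots,\xi_m$ of a right $A$-module:
\begin{equation}\label{eq:bvp}
\xi_k=\xi_{k-1}(1+a_k),\qquad \xi_0e_i=0\ \ (i<j),\qquad \xi_0e_j=\zeta,\qquad \xi_me_i=0\ \ (i>j).
\end{equation}
Think of $\xi_ke_i$ as a value carried by the strand $C_i$. At a crossing $c$, the value on the tail strand increases by the value on the head strand times $c$, and nothing else changes. We eliminate unknowns in two ways, using only pivots $\pm1$.

First, eliminating $\xi_1,\dots,\xi_m$ leaves a system with matrix $M_{>j}$ for the unknowns $\xi_0e_i$, $i>j$.

Second, let $\eta_a$ be the value on the head strand at $a$, and let $\boldsymbol\eta$ be the row of the $\eta_a$. The value on $C_j$ at $b$ is $\zeta+\sum_{a<b}\eta_aa$. Below $C_j$ we solve from left to right, and find that the value on the tail strand just before $b$ is $\sum_{a<b}\eta_a\sum U$. Above $C_j$ we solve from right to left, using $(1+c)^{-1}=1-c$, and find that the value just after $b$ is $\sum_{a>b}\eta_a\sum(-1)^{\ell(V)}V$. The remaining equations are those for the tail strands at the crossings $b$. They read
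\[
\boldsymbol\eta\,G_j^++\zeta\bb=0 .
\]

Hence $G_j^+$ and $M_{>j}$ are invertible over the same $A$-algebras. Over such an algebra, \eqref{eq:bvp} has a unique solution, and $\xi_me_j=\zeta+\boldsymbol\eta\ba=\zeta\Phi_j$. On the other hand, multiplying $\xi_0w_+\gamma=\xi_mw_-^{-1}$ by $e_j$ on the right gives $\zeta\gamma_j=\xi_me_j$. So $\Phi_j=\gamma_j$. Finally, if $G_j^+$ and $\Phi_j$ are invertible, then so is $G_j^-=G_j^+-\ba\bb$.
\end{proof}

A \emph{monochromatic quiver} $\Upsilon$ is given by a partition of $\{1,\dots,n\}$ into intervals. Its double has an arrow $v_{ij}\colon j\to i$ whenever $i$ and $j$ lie in different intervals. Put $v_-=1+\sum_{i>j}v_{ij}$ and $v_+=1+\sum_{i<j}v_{ij}$. By \cite[Definition 3.5]{FF}, the Boalch algebra $\Bc(\Upsilon)$ is obtained from $\kk\overline\Upsilon$ by adjoining a Gauss decomposition of $v_-v_+$.

\begin{cor}
For every monochromatic quiver $\Upsilon$ there is a polygon bracket $P$ on $\kk\overline\Upsilon$ with $\Bc(P)=\Bc(\Upsilon)$ and $\Phi=\gamma$. Consequently, Conjecture 3.10 of \cite{FF} holds for all colored quivers.
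\end{cor}

\begin{proof}
For $i=1,\dots,n$ in turn, move $C_i$ down across the strands of the earlier intervals. At that moment these are exactly the strands directly below it. Then append the mirror image of this diagram. In each half, no crossing $v_{ij}$ precedes a crossing $v_{jl}$, so $M=v_-v_+$. Now apply Theorems \ref{thm:exist} and \ref{thm:moment}, and Proposition \ref{prop:wiring}. By \cite[Lemma 3.11]{FF}, the conjecture for monochromatic quivers implies it for all colored quivers.
\end{proof}

\subsection{The system of Fairon and Fern\'andez}
Let $\overline Q_n$ have an arrow $v_{ij}\colon j\to i$ for all $i\ne j$ in $\{1,\dots,n\}$. The brackets considered in \cite[\S5.1]{FF} are, for distinct indices $i,j,k,l$,
\begin{equation}\label{eq:ansatz}
\begin{gathered}
\lr{v_{ij},v_{ij}}=\lr{v_{ij},v_{kl}}=0,\qquad
\lr{v_{ij},v_{jl}}=e_j\otimes\big(\mu^{(j)}_{il}v_{ij}v_{jl}+\nu^{(j)}_{il}v_{il}\big),\\
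\lr{v_{ij},v_{kj}}=\alpha^{(j)}_{ik}v_{kj}\otimes v_{ij},\qquad
\lr{v_{ij},v_{il}}=\beta^{(i)}_{jl}v_{ij}\otimes v_{il},\\
\lr{v_{ij},v_{ji}}=e_j\otimes e_i+\tfrac12v_{ji}v_{ij}\otimes e_i+\tfrac12e_j\otimes v_{ij}v_{ji}+\sum_{j<k<i}\kappa^{(i,j)}_ke_j\otimes v_{ik}v_{ki},
\end{gathered}
\end{equation}
where $i>j$ in the last line.

We introduce two kinds of \emph{blocks}. Each is a subgraph of $K_n$ together with an order on its crossings.
\begin{itemize}
\item A \emph{fan} is given by vertices $j_1<\dots<j_m<i$, with $m\geq1$, and a set of disjoint pairs of the form $\{j_s,j_{s+1}\}$. Its edges are these pairs and all the $\{i,j_s\}$. First come the crossings $v_{j_{s+1}j_s}$ of the chosen pairs, then
\[
v_{ij_1},\dots,v_{ij_m},v_{j_mi},\dots,v_{j_1i},
\]
and then the crossings $v_{j_sj_{s+1}}$ of the chosen pairs.
\item A \emph{twisted triangle} has vertices $j<k<l$ and one of the two orders
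\[
v_{kj},v_{lj},v_{lk},v_{jk},v_{jl},v_{kl}\qquad\text{or}\qquad v_{lk},v_{lj},v_{kj},v_{kl},v_{jl},v_{jk}.
\]
\end{itemize}
Up to the numbering of the strands, each block is a wiring diagram. Each $3$-cycle in a block gives two triangular faces if the block is a fan, and four if it is a twisted triangle. Given a scalar $\tau\in\kk^\times$ for that $3$-cycle, we give these faces the weights $\tau,\tau^{-1}$ alternately from left to right. The other faces of a block get weight $1$.

\begin{thm}\label{thm:ansatz}
The double quasi-Poisson brackets of the form \eqref{eq:ansatz} are in bijection with the following data:
\begin{enumerate}
\item[(1)] a partition of the edges of $K_n$ into blocks;
\item[(2)] for each vertex, a total order on the blocks containing it;
\item[(3)] a scalar in $\kk^\times$ for each $3$-cycle contained in a block.
\end{enumerate}
The bracket is the polygon bracket in which the blocks follow each other along each arc in the order \textup{(2)}, their faces are weighted as above, and all other faces have weight $0$.
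\end{thm}

\begin{proof}
By Theorems \ref{thm:exist} and \ref{thm:class}(iii), we must find the polygon brackets of the form \eqref{eq:ansatz}. In this proof we only consider polygons of nonzero weight. Call $v_{ij}$ \emph{opening} if $i>j$, and \emph{closing} otherwise. By \eqref{eq:bracket}, the conditions are:
\begin{enumerate}
\item[(a)] for $i>j$, the crossing $v_{ij}$ precedes $v_{ji}$ on both arcs, and the bigons from $v_{ij}$ to $v_{ji}$ have total weight $1$;
\item[(b)] every polygon has at most three corners, or has boundary $\partial_{v_{ij}}v_{ik}v_{ki}\partial_{v_{ji}}$ with $j<k<i$.
\end{enumerate}

Assume (a) and (b). By Lemma \ref{lem:chord}, each stub of a polygon is the end of a chord which cuts it into two polygons. By (b), a chord of a quadrilateral joins opposite sides, and a chord of a triangle lies on one of the three arcs that carry its sides.

For $i>j$, choose a bigon $\Pi_{ij}$ as in (a). Its \emph{lower} side is on $C_i$ and its \emph{upper} side is on $C_j$. By (b), a chord of $\Pi_{ij}$ either joins the two sides, or is an \emph{arch}: it has both ends on the lower side and lies on some $C_k$ with $j<k<i$. A chord on $C_k$ joining the two sides cuts $\Pi_{ij}$ into two triangles, and then all the chords lie on $C_k$. Since two arcs cross exactly twice, each edge $\{i,j\}$ is of one of three types.

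\smallskip
\emph{Type 0: all chords are arches.} Equivalently, the upper side has no stub. Cut along one arch. Any part of another arch in the resulting quadrilateral must join its two sides on $C_i$. So the arches are disjoint and nested, and by (b) their indices increase inwards. They define further edges $\{i,k\}$ of type 0. Hence the edges of type 0 are partitioned into maximal nests. Each nest is a fan without chosen pairs, whose crossings are consecutive on every arc.

\smallskip
\emph{Type 1: there is a single chord, on $C_k$, joining the two sides.} Then the crossings of $C_i$ with $C_j$ and with $C_k$ alternate along $C_i$, and similarly along $C_j$. In the other two types, the stubs of a side come in pairs on the same transversal arc. So $\{i,k\}$ and $\{j,k\}$ are of type 1. On each of the three arcs, the four crossings are therefore consecutive and alternate. The two possible directions of the chord in one of the three bigons give the two twisted triangles.

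\smallskip
\emph{Type 2: there are two chords, on $C_k$, joining the two sides.} The face between them has sides on $C_k,C_i,C_k,C_j$. By (b) we have $k>i>j$. The edges $\{k,j\}$ and $\{k,i\}$ are then of type 0, and are consecutive in a nest. On $C_i$ and on $C_j$, the crossings $v_{ij}$ and $v_{ji}$ come immediately before and after those of the nest. In particular, two edges of type 2 attached to the same nest are disjoint.

\smallskip
This produces the data (1) and (2). Next we show that every face of nonzero weight lies in some $\Pi_{ij}$, and hence in a block. This is clear if the face starts at an opening crossing or ends at a closing one. By (b), the only other possibility is a triangle from a closing crossing $a$ to an opening crossing $b$. Let $c$ be its third corner, and let the sides $ab$, $ac$, $cb$ lie on $C_j$, $C_i$, $C_l$. Then $(a,b)$ is $(v_{ij},v_{jl})$ or $(v_{ji},v_{lj})$, so $j$ is not between $i$ and $l$.

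Suppose that $c$ is opening. Then $b$ is a stub of the bigon starting at $c$. Its chord lies on $C_j$ and cannot be an arch, so it meets $C_i$ after $c$. But $a$ is the last crossing of $C_i$ with $C_j$, and it precedes $c$, a contradiction. The case where $c$ is closing is symmetric.

Each $\Pi_{ij}$ is now determined by its boundary, so (a) says that it has weight $1$. These equations have exactly the solutions described by (3).

Conversely, take data (1)--(3). Faces of different blocks share no crossing, so each polygon lies in one block. The polygons of a twisted triangle are four triangles and three bigons. In a fan, a polygon is a union of consecutive faces of $\Pi_{ij_1}$, or of $\Pi_{j_{s+1}j_s}$ for a chosen pair. Indeed, any other union of faces connected through edges covers exactly three quadrants at some crossing. Thus (a) and (b) hold.
\end{proof}

\begin{cor}
For $n\geq4$, no double quasi-Poisson bracket of the form \eqref{eq:ansatz} admits the element $\gamma\in\Bc(K_n)$ as a moment map.
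\end{cor}

\begin{proof}
The $3$-cycles contained in blocks are edge-disjoint, so some triple $i<j<l$ is not one of them. Then $\nu^{(j)}_{il}=0$, and by \eqref{eq:Phi} the path $v_{ji}v_{il}v_{lj}$ does not occur in the expansion of $\Phi_j$. It occurs with coefficient $-1$ in the Schur complement $\gamma_j$ of $v_-v_+$. We conclude by Theorem \ref{thm:moment}(ii).
\end{proof}

For comparison, the polygon bracket of $\Bc(K_4)$ has $\lr{v_{13},v_{24}}=v_{23}\otimes v_{14}$, a term which \eqref{eq:ansatz} does not allow.

\section{Proof of the quasi-Poisson property in Theorem \ref{thm:exist}}\label{sec:proof-qP}

\subsection{Log-canonical bivectors}
Let $P_0$ be log-canonical. Put $\delta=d_{P_0}$ and $F_x=\frac12\sum_y\epsilon(x,y)E_y$. Taking cyclic derivatives, we get
\[
\delta x=F_xx-(-1)^{|x|}xF_{\bar x},\qquad \delta E_x=F_xE_x+E_xF_x .
\]
Hence $\delta$ acts on a word by inserting $F_q-F_p$ at each side $(p,q)$:
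\begin{equation}\label{eq:insert}
\delta(x_1\cdots x_m)=\sum_{i=1}^m(-1)^{|x_1\cdots x_i|}\,x_1\cdots x_i\,(F_{x_{i+1}}-F_{\bar x_i})\,x_{i+1}\cdots x_m .
\end{equation}

\begin{lem}\label{lem:logcan}
All the words in $\{P_0,P_0\}-\frac16E^3$ have at least three degenerate sides. This element vanishes if and only if $\epsilon$ comes from an ordering.
\end{lem}

\begin{proof}
Put $\chi(x,y,z)=\epsilon(x,y)\epsilon(y,z)+\epsilon(y,z)\epsilon(z,x)+\epsilon(z,x)\epsilon(x,y)$. Then
\[
\{P_0,P_0\}=\sum_x(\delta E_x)F_x=2\sum_xE_xF_x^2=-\tfrac16\sum_{x,y,z}\chi(x,y,z)E_xE_yE_z .
\]
We have $E_x^3+E_{\bar x}^3=0$ in $D_\natural$. The words $E_xE_yE_z$, for nonconstant triples in the sets $X_j$ up to rotation, are linearly independent. So the condition is that $\chi=-1$ on these triples. For $z=x$ it says that $\epsilon(x,y)=\pm1$. For distinct $x,y,z$ it then says that the relation $\epsilon=1$ has no $3$-cycle.
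\end{proof}

From now on $\epsilon$ comes from an ordering. Then $\delta^2=0$ on $D_\natural$, and $P_0+W$ is quasi-Poisson if and only if
\begin{equation}\label{eq:MC}
\delta W+\tfrac12\{W,W\}=0,\qquad\text{where}\quad\tfrac12\{W,W\}=\sum_{c\in Q}W_{\partial_c}W_c .
\end{equation}
Let $\sigma=\epsilon(p,q)$ be the direction of a side $(p,q)$. Then
\begin{equation}\label{eq:side}
F_q-F_p=-\sigma\Big(\tfrac12E_p+\tfrac12E_q+\sum_{s\text{ between }p,\,q}E_s\Big).
\end{equation}

The nondegenerate sides cut a word into \emph{runs} of the form $x\bar xx\cdots$. In \eqref{eq:side}, a term $E_s$ creates a new run, while the first two terms lengthen an existing run by two letters. Consider a run which contains $k$ arrows and lies between sides of directions $\sigma$ and $\sigma'$. Adding the contributions of its two ends, we find that $\delta$ lengthens it with coefficient
\begin{equation}\label{eq:run}
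\pm\tfrac12\big(\sigma+(-1)^k\sigma'\big).
\end{equation}
For a single letter, this coefficient vanishes exactly when the letter is a left turn.

\begin{lem}\label{lem:right}
Let $Y$ be a combination of reduced words. Suppose that $w$ occurs in $Y$, and that a letter $x$ of $w$ is a right turn. Then the word obtained by replacing this letter with $x\bar xx$ occurs in $\delta Y$.
\end{lem}

\begin{proof}
The new word has exactly one run of length three. So it has no rotational symmetry and is nonzero in $D_\natural$. It determines $w$ and the position of $x$ up to the symmetries of $w$. These positions give equal contributions, which are nonzero by \eqref{eq:run}.
\end{proof}

\subsection{Gluing convex words}
Let $w=\partial_aU\partial_bV$ be convex. Let $\widetilde V$ be $V$ with each arrow $g$ replaced by $-g$, so that $\ang w=-\partial_aU\partial_b\widetilde V$. For a stub $s$ of $w$, let $\ang w^s$ be this expression with $E_s$ inserted at the side containing $s$. The elements $\ang w^s$ are linearly independent, and each has exactly one degenerate side. By \eqref{eq:insert}, \eqref{eq:side} and \eqref{eq:run},
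\begin{equation}\label{eq:deltaw}
\delta\ang w=\sum_s\ang w^s .
\end{equation}

Let $w_1,w_2$ be convex words of degree two. Choose an occurrence of an arrow $c$ in $w_1$ and an occurrence of $\partial_c$ in $w_2$. Delete them, and concatenate what remains. The two turns occupy adjacent quadrants at the crossing $c$, so the resulting word has two new sides. One of them goes straight through $c$. The other, which we call the \emph{fold}, comes from a side of $w_1$ and a side of $w_2$ that overlap near $c$ with opposite directions.

If these two sides have different lengths, the resulting word is reduced. Otherwise the fold lies in the middle of a subword $s\bar s$. Exactly one of $s,\bar s$ has degree one, so the sides before and after this subword have the same direction. Deleting $s\bar s$ therefore leaves a convex word $w$ of degree two with a stub $s$.

In this second case we call $(w_1,w_2)$, with the chosen occurrences, a \emph{splitting of $w$ at $s$}. Geometrically, the paths $w_1$ and $w_2$ are obtained by cutting $w$ at the two stubs $s$ and $c$, and closing up both pieces with their common side. This side leaves $w$ to the left at both ends.

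\begin{lem}\label{lem:glue}
Let $W=\sum_wp_w\ang w$ be a combination of convex words of degree two. Modulo reduced words,
\[
\delta W+\tfrac12\{W,W\}=\sum_{(w,s)}\Big(p_w-\sum_{\text{splittings of }w\text{ at }s}p_{w_1}p_{w_2}\Big)\ang w^s .
\]
\end{lem}

\begin{proof}
By \eqref{eq:deltaw} and the discussion above, only the sign of a splitting has to be found. Write $-\ang{w_i}=\partial_{a_i}U_i\partial_{b_i}\widetilde V_i$. We apply to $-\ang{w_1}$ the odd derivation $c\mapsto-\ang{w_2}_{\partial_c}$. If $c$ lies in $U_1$, there is a Koszul sign $-1$. If $c$ lies in $V_1$, there is the sign $-1$ that it carries in $\widetilde V_1$. In both cases, the expression put in its place is
\[
-\,U_2\partial_{b_2}\widetilde V_2\quad\text{if }\partial_c\text{ is the letter }\partial_{a_2},\qquad
+\,\widetilde V_2\partial_{a_2}U_2\quad\text{if }\partial_c\text{ is the letter }\partial_{b_2}.
\]

In the first case, the fold joins a descending part to an ascending part. With its signs, the subword $s\bar s$ is $\partial_g\,g$ or $(-g)\partial_g$, that is, $-E_s$. In the second case, the fold joins an ascending part to a descending part, and the subword is $g\,\partial_g$ or $\partial_g(-g)$, that is, $+E_s$. The other arrows already carry the signs that they have in $\ang w$, and rotating a word of degree three produces no sign. So in both cases we obtain $-\ang w^s$.
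\end{proof}

\subsection{Cutting polygons}

\begin{lem}\label{lem:chord}
The boundary of a polygon has degree two. The straight path which enters a polygon at a stub $s$ is an embedded \emph{chord}, which ends at another stub and cuts the polygon into two polygons. This is a bijection between the polygons with boundary $w$ and the splittings $(w_1,w_2)$ of $w$ at $s$ equipped with polygons bounded by $w_1$ and $w_2$.
\end{lem}

\begin{proof}
Call a quadrant a \emph{cusp} if the left turn around it is a letter of degree one. Cusps alternate with the other quadrants around a crossing, and each face has two cusps. So the Euler characteristic of a disc made of faces is the sum, over its vertices, of
\[
1-\tfrac12(\text{valency})+\tfrac12(\text{number of cusps covered}).
\]
This number is $0$ at interior vertices and at stubs. It is $\frac12$ at a corner which is a cusp, and $0$ at the other corners. It is at most $0$ at a boundary vertex with three quadrants. Hence a polygon has exactly two cusp corners, which is the first claim.

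The same count shows that a disc made of faces cannot have a boundary which is straight at all vertices but one. So the straight path does not cross itself. It moves monotonically along an arc, so it reaches the boundary, necessarily at another stub. At that stub, one of the two pieces has a corner $c$ and the other has a corner $\partial_c$. This gives a splitting, and gluing along the common side is the inverse operation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Write $P_\theta=P_0+W$, where $W=\sum p_w\ang w$ and $p_w=\sum_{w(\Pi)=w}\theta(\Pi)$. By Lemma \ref{lem:chord},
\begin{equation}\label{eq:rec}
p_w=\sum_{\text{splittings of }w\text{ at }s}p_{w_1}p_{w_2}\qquad\text{for every stub }s\text{ of }w .
\end{equation}
By Lemma \ref{lem:glue}, $Z=\delta W+\frac12\{W,W\}$ is a combination of reduced words. They have degree three, so none of them is convex.

Since $2Z=\{P_\theta,P_\theta\}-\frac16E^3$, the Jacobi identity and $d_{P_\theta}E=0$ give $\delta Z+\{W,Z\}=0$. The words of $W$ have positive area, and $\delta$ preserves area. So if $Z\neq0$, its component of least area is killed by $\delta$. This contradicts Lemma \ref{lem:right}.
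\end{proof}

\section{Proof of the classification in Theorem \ref{thm:class}}\label{sec:proof-class}

\subsection{Reduced brackets}
Let $P=P_0+W$ be quasi-Poisson, where $P_0$ is log-canonical and $W$ is a combination of reduced words. The words in $\delta W$ and in $\{W,W\}$ have at most two degenerate sides. By Lemma \ref{lem:logcan}, $P_0$ comes from an ordering and \eqref{eq:MC} holds.

\subsubsection{The words of $W$ are convex}
Suppose that a letter $x$ of a word $w$ of $W$ is a right turn. By Lemma \ref{lem:right}, the word with $x\bar xx$ in place of $x$ occurs in $\sum_cW_{\partial_c}W_c$. Its two degenerate sides must be the two junctions of this product. So, for some letter $y$, both $\bar x\bar y$ and the word $w'$ with $xyx$ in place of $x$ occur in $W$. As $\bar x\bar y$ has degree two, $x$ and $y$ are arrows.

This shows that a letter of degree one is never a right turn in a word of $W$. In particular, the two sides of $\bar x\bar y$ have opposite directions. They are the reverses of the sides adjacent to $y$ in $xyx$, so $y$ is a right turn in $w'$. But $w'$ is longer than $w$. Choosing $w$ of maximal length among the nonconvex words of $W$ gives a contradiction.

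Thus $W=\sum p_w\ang w$, and \eqref{eq:rec} holds by Lemma \ref{lem:glue}.

\subsubsection{The words of $W$ bound polygons}
Let $p_w\neq0$. Take a disc, and label its boundary by the closed path $w$, with a vertex at each turn and at each stub. We subdivide it into cells whose boundaries are words of $W$, as follows. If a cell has a stub, \eqref{eq:rec} provides a splitting at this stub into two words of $W$, and we cut the cell along the corresponding common side. This removes two stubs. It creates two new ones at each interior vertex of the cut, one on each side, and it does not change the other cells. We treat the stubs in their order of creation, so that each one is eventually removed.

Consider the union of all the graphs obtained in this way. Each interior vertex has four edges, which map to the four edges at a crossing in the correct cyclic order. Start on an interior edge and go straight on. We move monotonically along an arc, so within $2|Q|$ steps we reach the boundary of the disc, at a stub of $w$. Conversely, each stub of $w$ determines one such straight path. Hence there are finitely many interior edges, and the process stops.

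The final cells have no stubs, so they are faces, and the disc is a polygon. In particular, $\area(w)\geq1$.

\subsubsection{The coefficients}
Put $\theta_f=p_f$ for each face $f$. The two functions $p_w$ and $\sum_{w(\Pi)=w}\theta(\Pi)$ are supported on words of positive area, agree on faces, and satisfy \eqref{eq:rec}. Area is additive in a splitting, so they are equal by induction on area. Since $W$ is a finite sum and there is no cancellation, only finitely many polygons have nonzero weight. This proves (i). \qed

\subsection{Brackets with a log-canonical leading term}\label{ss:filtered}

\begin{lem}\label{lem:H2}
Fix an ordering. Every bivector killed by $\delta$ has the form $\sum_f\theta_f\ang f+\delta Y$, where $f$ runs over the faces.
\end{lem}

\begin{proof}
The words without nondegenerate sides are the $e_j$ and the $E_x^k$. They span a direct summand of $(D_\natural,\delta)$, which is zero in degree two. Filter the complementary summand by the number of runs. This filtration is finite in each class and degree.

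The associated graded differential lengthens runs. Fix the cyclic sequence of the first letters of the runs, and the parities of their lengths. The corresponding summand is a tensor product of one complex $\kk\to\kk\to\kk\to\cdots$ for each run, modulo a finite group of rotations. By \eqref{eq:run}, the maps in each factor are alternately zero and bijective. Hence the graded cohomology has a basis of words in which every run is either a single left turn, or a pair $s\bar s$ between two sides of the same direction.

The runs of such a word cannot all be pairs, since the orders are total. So these words are the convex words with $E_s$ inserted at some of their stubs. They span a subcomplex of $D_\natural$, which therefore computes the cohomology of our summand. The part of this subcomplex belonging to a convex word with $k$ stubs is the $k$-th tensor power of an acyclic complex $\kk\to\kk$, modulo rotations. Only convex words without stubs survive, and in degree two these are the faces.
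\end{proof}

Let $P$ and $\lambda$ be as in (ii). The component of \eqref{eq:master} with $\lambda=0$ shows that the log-canonical part $P_0$ comes from an ordering. Only finitely many words of degree two have $\lambda<0$. Hence any weights $\theta$ supported on faces with $\lambda<0$ define a polygon bracket $P_\theta$.

We argue by induction on $k\geq1$, starting with $\theta=0$. Suppose that $\theta$ is supported on faces with $-k<\lambda<0$, and that $P-P_\theta$ consists of words with $\lambda\leq-k$. Both brackets satisfy \eqref{eq:master}, so the component of $P-P_\theta$ with $\lambda=-k$ is killed by $\delta$. By Lemma \ref{lem:H2}, it equals $\sum\theta'_f\ang f+\delta Y$, where we may assume that $\lambda=-k$ on all terms.

The substitution $a\mapsto a\pm Y_{\partial_a}$ is an automorphism, because it induces the identity on the associated graded algebra for $\lambda$. For the appropriate sign, it changes $P$ by $-\delta Y$ and by words with $\lambda<-k$. After applying it, and replacing $\theta$ with $\theta+\theta'$, we can replace $k$ with $k+1$. Since $\lambda$ is bounded below on words of degree two, we reach $P=P_\theta$ in finitely many steps. This proves (ii). \qed

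\subsection{Quadratic brackets}
Call two letters \emph{parallel} if they have the same endpoints and the same degree. A word of length four and degree two which is not reduced can be written $x\bar xy\bar z$, with $y$ and $z$ parallel. It is a log-canonical word if $y=z$. A word of length three which is not reduced contains a loop, and the words $\partial_a\partial_b$ are reduced. So if $Q$ has no loops and no parallel arrows, every quadratic bracket is reduced, and (i) applies. In general we need the following result.

\begin{prop}\label{prop:linear}
Let $P$ be a double quasi-Poisson bracket whose words all have length four. Then $P$ becomes reduced after a linear change of the arrows.
\end{prop}

\begin{proof}
\emph{Step 1: an associative Yang--Baxter equation.} Fix a vertex $j$. Let $\g=\bigoplus_L\operatorname{Mat}_L(\kk)$, where $L$ runs over the classes of parallel letters in $X_j$. Let $e_{xy}$ be its matrix units, and put $\Omega=\sum e_{xy}\otimes e_{yx}$. For $\xi\in\g$, let $E(\xi)=\sum(-1)^{|x|}\xi_{xy}\,x\bar y$.

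Consider the paths in $\sum_{x\in X_j}xP_x$ that begin with $x\bar y$ for parallel letters $x,y$. Their sum is $E(r')E(r'')$ for a unique $r=r'\otimes r''\in\g\otimes\g$. Rotation by two letters shows that $r_{21}=-r$.

Let $\bx$ be the row of the letters in $X_j$. Keeping only the paths that begin with such a pair $x\bar y$, we have
\[
d_P\bx\equiv-E(r')\,\bx r'',\qquad d_PE(\xi)\equiv-E(r')E(r''\xi)+E(\xi r')E(r'').
\]
A path in $d_P^2\bx$ arises from a path in $d_P\bx$ by replacing one letter with three. If the new path begins with two such pairs, then the old one begins with one. So the displayed formulas determine the terms of the form $E(\cdot)E(\cdot)\,\bx\,(\cdot)$ in $d_P^2\bx$. Comparing them with those of $\frac14(\bx E^2-E^2\bx)$ gives
\begin{equation}\label{eq:AYBE}
r_{12}r_{23}+r_{31}r_{12}+r_{23}r_{31}=\tfrac14(\Omega_{12}\Omega_{23}-1).
\end{equation}

\emph{Step 2: the element $\rho=r'r''$ preserves $r$.} Multiply the first two tensor factors in \eqref{eq:AYBE}. The right-hand side becomes a symmetric tensor. The left-hand side becomes
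\[
[\rho\otimes1,r]+\tilde r''r'\otimes r''\tilde r',
\]
where $\tilde r$ is a second copy of $r$, and the last term is symmetric. So $[\rho\otimes1,r]$ is symmetric. As $r$ is skew, this means that
\begin{equation}\label{eq:inv}
[\rho\otimes1+1\otimes\rho,\,r]=0 .
\end{equation}

\emph{Step 3: each block $\rho_L$ has distinct rational eigenvalues.} Subtract from \eqref{eq:AYBE} the equation obtained by exchanging the factors $1$ and $3$. We get
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=\tfrac14[\Omega_{12},\Omega_{23}],
\]
so $r+\frac12\Omega$ solves the classical Yang--Baxter equation. Let $m=|L|\geq2$, and let $R$ be the image of $r+\frac12\Omega$ under the Lie algebra projection $\g\to\mathfrak{sl}_m$ attached to $L$. Then $\rho_L=\frac12[R',R'']$. The coefficients of $R$ generate a field which embeds in $\mathbb C$.

We use the theorem of Belavin and Drinfeld \cite{BD} in the following form. A solution $R$ of the classical Yang--Baxter equation for $\mathfrak{sl}_m(\mathbb C)$, such that $R+R_{21}$ is the Casimir tensor of the trace form, is conjugate to
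\[
R_0+\sum_{i<k}e_{ki}\otimes e_{ik}+\sum c_{\alpha\beta}\,e_{-\alpha}\wedge e_\beta .
\]
Here $R_0$ is a tensor of diagonal matrices, and $\alpha,\beta$ are distinct positive roots of the same height. For such roots $[e_{-\alpha},e_\beta]=0$. Hence $\rho_L$ is conjugate to $\frac12\sum_{i<k}(e_{kk}-e_{ii})$, whose eigenvalues are $k-\frac{m+1}2$ for $1\leq k\leq m$.

\emph{Step 4: the choice of arrows.} For each class $L$ of parallel arrows, choose the arrows so that $\rho_L$ is diagonal. Let $\bar L$ be the class of the corresponding letters $\partial_a$. Rotating $x\bar yz\bar u$ by one letter shows that $\rho_{\bar L}$ is, up to sign, the transpose of the partial trace $(\operatorname{id}\otimes\operatorname{tr})$ of the $(L,L)$-block of $r$. By \eqref{eq:inv}, this partial trace commutes with $\rho_L$, so it is diagonal.

Thus, at every vertex, $\rho$ is diagonal with distinct entries in each block. By \eqref{eq:inv}, the coefficient of $e_{xx}\otimes e_{yz}$ in $r$ vanishes for $y\ne z$. So no word $x\bar xy\bar z$ with $y\neq z$ occurs in $P$, and $P$ is reduced.
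\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(iii)]
Let $P'$ be the part of $P$ of length four. It is quasi-Poisson, by the part of \eqref{eq:master} of length six. By Proposition \ref{prop:linear} and (i), after a linear change we have $P'=P_0+W$, where the words of $W$ have positive area.

Put $\lambda(a)=N-\area(a)$ for a large integer $N$. This is a positive grading, and a word $w$ of degree two with $k$ arrows has $\lambda(w)=N(k-2)-\area(w)$. So $\lambda$ is negative on all the words of $P-P_0$, and (ii) applies. For large $N$, every path of length at least two has larger $\lambda$ than every arrow. Hence the automorphism given by (ii) is affine.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
To a pair we attach the polygon bracket with weight $1$ on the chosen faces and $0$ on the others. It is a finite sum, because there are finitely many words of length at most four. The classes of the faces are part of a basis of $\Z^Q$, so any nonzero weights can be made equal to $1$ by rescaling the arrows. Surjectivity now follows from Theorem \ref{thm:class}(iii).

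For injectivity, consider an affine isomorphism between two quadratic polygon brackets. Its linear part intertwines the elements $\rho$ of their parts of length four. For a reduced bracket $\rho$ is diagonal, because a word $x\bar yy\bar z$ can only occur with $x=z$. By Step 3, the linear part therefore permutes and rescales the arrows. Such maps transport the ordering and the set of faces of nonzero weight.

We may thus assume that the isomorphism is a translation $c\mapsto c+y_ce_{h(c)}$ of the loops $c$. The two brackets then have the same part $P'$ of length four. Their parts of length three differ by $\pm\{P',Y\}$, where $Y=\sum y_c\partial_c$, so $\{P',Y\}$ is a combination of reduced words. Suppose that $Y\neq0$, and let $Y_0$ be its component of least area. The component of $\{P',Y\}$ of that area is $\delta Y_0$. The words $\partial_c$ are reduced and not convex, so $\delta Y_0$ contains a word that is not reduced, by Lemma \ref{lem:right}. Hence $Y=0$, and the two brackets coincide.
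\end{proof}

\end{document}
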